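\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cH}{\mathcal H}

\title[Hyponormality and three-point interpolation]{Hyponormal multiplication operators and three-point Nevanlinna-Pick interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Hartz's theorem that hyponormality of multiplication operators singles out
  the Hardy space among irreducible complete Nevanlinna-Pick spaces. It uses only interpolation at three
  points and elementary Hilbert space geometry.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

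Let $\cH$ be a Hilbert space of functions on a non-empty set $X$, with reproducing kernel $K$.
This note concerns a theorem of Hartz \cite{Hartz15}, according to which two familiar features of the Hardy space
$H^2$ on the unit disk $\bD$ suffice to identify it.
The first is the \emph{complete Nevanlinna-Pick property}: whenever $x_1,\ldots,x_n \in X$ and
$W_1,\ldots,W_n$ are $p \times q$ matrices for which the Pick matrix
\begin{equation*}
  \Big( (I - W_i W_l^*) K(x_i,x_l) \Big)_{i,l=1}^n
\end{equation*}
is positive semidefinite, some multiplier from $\cH^q$ to $\cH^p$ of norm at most $1$ takes the value $W_i$ at $x_i$
for each $i$ (see \cite[Chapter 5]{AM02}). The second is that each multiplication operator $M_\varphi$ on $\cH$ is
\emph{hyponormal}, meaning that $\|M_\varphi^* h\| \le \|M_\varphi h\|$ for all $h \in \cH$.

We know of two earlier proofs. Both start from the theorem of Agler and McCarthy \cite{AM00}, which rests on
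work of McCullough and Quiggin and realizes $\cH$ inside a Drury-Arveson space.
Hartz \cite{Hartz15} studies the resulting co-invariant subspace, shows that it is itself a Drury-Arveson space,
and then rules out dimensions greater than one.
Kojin \cite{Kojin25}, extending his argument in \cite[Theorem 3.9]{Kojin24}, needs only the formally weaker hypothesis that the
Gelfand transform of the multiplier algebra is isometric. He estimates $b_1 + b_2^2/2$ on the character space, where $b_1,b_2$ are
coordinates of the embedding, and then appeals to uniqueness in a two-point extremal problem.
A quicker form of the estimate, due to Hartz, appears in \cite[Remark 3.4]{Kojin25}. A separate argument with Blaschke products
and quotients of $H^\infty$ then shows that one obtains all of $H^2$.

The proof below goes in the opposite direction and embeds $H^2$ into $\cH$. The powers of a two-point extremal multiplier
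are orthonormal, and one interpolation problem at three points shows that they form a basis.
All assertions of the theorem can be read off from this basis. We need neither the Agler-McCarthy theorem nor the
McCullough-Quiggin theorem, and we make no use of the Drury-Arveson space, Gelfand theory or Blaschke products.

To state the result, we call $\cH$ \emph{irreducible} if $K$ has no zeros and the kernel functions $K_x = K(\cdot,x)$ are pairwise
linearly independent. A subset $A$ of $\bD$ is a \emph{set of uniqueness} for $H^2$ if functions in $H^2$ are determined
by their values on $A$.

\begin{thm}[Hartz]
  \label{T:main}
  Suppose that $\cH$ is irreducible and has the complete Nevanlinna-Pick property, and that $M_\varphi$ is hyponormal
  for every multiplier $\varphi$ of $\cH$. Then we are in one of two cases.
  \begin{enumerate}[label=\normalfont{(\arabic*)}]
    \item The set $X$ has only one point, and $\cH = \bC$.
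    \item There are a function $\delta: X \to \bC \setminus \{0\}$ and a bijection $j$ from $X$ onto a set of
      uniqueness $A \subset \bD$ for $H^2$ with
      \begin{equation*}
        K(x,y) = \frac{\delta(x) \overline{\delta(y)}}{1 - j(x) \overline{j(y)}} \quad (x,y \in X),
      \end{equation*}
      and $F \mapsto \delta \, (F \circ j)$ is a unitary from $H^2$ onto $\cH$.
      The map $j$ is continuous for every topology on $X$ which makes $K$ separately continuous. It is holomorphic
      when $X \subset \bC^n$ and $K$ is holomorphic in its first variable.
  \end{enumerate}
\end{thm}

\begin{rem}
  We will interpolate only scalars and $1 \times 2$ rows. Some authors define the complete Nevanlinna-Pick property with square
  matrices alone, but this covers rows as well. Indeed, adding a zero row to each $W_i$ adds the positive direct summand
  $(K(x_i,x_l))$ to the Pick matrix, and the first row of a solution of the enlarged problem solves the original one.
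\end{rem}

\section{Embedding the Hardy space}
\label{S:embed}

We begin with two standard facts. If $C$ is a contraction between Hilbert spaces, then $I - C^* C$ is positive, and so
\begin{equation}
  \label{E:contraction}
  \|C h\| = \|h\| \quad \text{if and only if} \quad C^* C h = h.
\end{equation}
If $T$ is hyponormal, then the Cauchy-Schwarz inequality gives
\begin{equation}
  \label{E:hyponormal}
  \|T h\|^2 = \langle T^* T h, h \rangle \le \|T^*(T h)\| \, \|h\| \le \|T^2 h\| \, \|h\|.
\end{equation}

In this section, $\cH$ is irreducible and \emph{normalized} at a point $\lambda_0 \in X$, that is, $K_{\lambda_0} = 1$.
The constant function $1$ is then a unit vector in $\cH$, and every multiplier belongs to $\cH$. The symbol $\|f\|$ always
denotes the norm in $\cH$, and a multiplier $f$ is called \emph{contractive} if $\|M_f\| \le 1$.

Fix a second point $\mu \in X$ and put $r = \|K_\mu - 1\| / \|K_\mu\|$. This number is positive by irreducibility.
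Since $\|K_\mu - 1\|^2 = K(\mu,\mu) - 1$, it satisfies
\begin{equation}
  \label{E:r}
  (1 - r^2) K(\mu,\mu) = 1.
\end{equation}
Part (a) of the next lemma is known, see \cite[Proposition 3.1]{Hartz17}, and it is also the uniqueness statement used by Kojin.
Part (b) relies on the classical fact that the vectors at which a hyponormal operator attains its norm form an invariant subspace.
A related equality argument for powers of linear functions occurs in \cite[Lemmas 3.1 and 3.2]{Hartz15}.

\begin{lem}
  \label{L:powers}
  Let $f$ be a contractive multiplier with $f(\lambda_0) = 0$ and $f(\mu) = r$.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item We have $(1 - r f) K_\mu = 1$.
    \item If $M_f$ is hyponormal, then $1,f,f^2,\ldots$ are orthonormal in $\cH$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a)
  Let $T = M_f$. From $T^* K_x = \overline{f(x)} K_x$ we get $T^*(K_\mu - 1) = r K_\mu$, and this vector has the same norm as $K_\mu - 1$.
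  Applying \eqref{E:contraction} to $T^*$, we find that
  \begin{equation*}
    K_\mu - 1 = T T^* (K_\mu - 1) = r f K_\mu.
  \end{equation*}

  (b)
  By \eqref{E:contraction}, the set $E = \{ h \in \cH : \|T h\| = \|h\| \}$ is a subspace. It is invariant under $T$, because for $h \in E$,
  inequality \eqref{E:hyponormal} yields $\|T h\| \le \|T^2 h\|$, and $T$ is a contraction.
  The last display shows that $K_\mu \in E$. Therefore $E$ contains $1 = K_\mu - r T K_\mu$, and with it all powers of $f$.
  As $T$ is isometric on $E$, we obtain $\|f^m\| = 1$ and
  \begin{equation*}
    \langle f^{m+n}, f^m \rangle = \langle f^n, 1 \rangle = f(\lambda_0)^n = 0 \quad (m \ge 0, \ n \ge 1). \qedhere
  \end{equation*}
\end{proof}

\section{Proof of the main result}
\label{S:proof}

We wish to show that the orthonormal sequence just found is complete.
A pair of multipliers $(f,g)$ is a \emph{contractive row} if
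\begin{equation*}
  R: \cH \oplus \cH \to \cH, \quad R(u,v) = f u + g v,
\end{equation*}
is a contraction. The key step is to test hyponormality on the multipliers $f^n + g$.

\begin{lem}
  \label{L:row}
  Suppose that $\cH$ is normalized at a point and that its multiplication operators are hyponormal.
  If $(f,g)$ is a contractive row and $\|f^n\| = 1$ for all $n \ge 0$, then $g = 0$.
\end{lem}

\begin{proof}
  Let $n \ge 1$. The contraction $R$ maps the unit vector $(f^{n-1},0)$ to the unit vector $f^n$, so $R^* f^n = (f^{n-1},0)$
  by \eqref{E:contraction}. The second component of this identity says that $f^n \perp g \cH$.

  Next, $\|g\| \le 1$, and the identity $(n+1) f^n g = R(n f^{n-1} g, f^n)$ shows that
  \begin{equation*}
    \|(n+1) f^n g\|^2 \le \|n f^{n-1} g\|^2 + 1.
  \end{equation*}
  By induction, the left-hand side is at most $n+1$. Thus $\|f^n g\|^2 \le 1/(n+1)$.

  We now apply \eqref{E:hyponormal} with $T = M_{f^n + g}$ and $h = 1$. Since $f^n$ and $f^{2n}$ are unit vectors orthogonal to $g \cH$,
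  the result is
  \begin{equation}
    \label{E:key}
    (1 + \|g\|^2)^2 = \|f^n + g\|^4 \le \|(f^n + g)^2\|^2 = 1 + \|2 f^n g + g^2\|^2.
  \end{equation}
  As $n \to \infty$, the right-hand side tends to $1 + \|g^2\|^2$, which is at most $1 + \|g\|^2$ because $g$ is contractive.
  This forces $g = 0$.
\end{proof}

It remains to apply the lemma to a suitable row.

\begin{proof}[Proof of Theorem \ref{T:main}]
  The case of a single point is clear, so let $\lambda_0, \mu \in X$ be distinct, and set
  $\delta = K_{\lambda_0} / \|K_{\lambda_0}\|$. Division by $\delta$ is a unitary from $\cH$ onto the space with kernel
  $K(x,y) / (\delta(x) \overline{\delta(y)})$, which is irreducible and normalized at $\lambda_0$.
  This unitary intertwines multiplication operators, and the rescaling does not affect positivity of Pick matrices.
  Until the last paragraph of the proof, we may therefore assume that $\cH$ is normalized at $\lambda_0$ and that $\delta = 1$.

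  Let $r$ be as in Section \ref{S:embed}. By \eqref{E:r}, the Pick matrix of the data $\lambda_0 \mapsto 0$, $\mu \mapsto r$ has
  all entries equal to $1$, so some contractive multiplier $j$ takes these values. Its powers are orthonormal by Lemma \ref{L:powers}.
  For $\lambda \in X$, Bessel's inequality for the vector $K_\lambda$ reads
  \begin{equation}
    \label{E:bessel}
    \sum_{n=0}^\infty |j(\lambda)|^{2n} \le K(\lambda,\lambda).
  \end{equation}
  Hence $|j(\lambda)| < 1$, and there is a number $t \ge 0$ with
  \begin{equation}
    \label{E:t}
    (1 - |j(\lambda)|^2 - t^2) K(\lambda,\lambda) = 1.
  \end{equation}

  We claim that $t = 0$. This is evident for $\lambda = \lambda_0$, and it follows from \eqref{E:r} for $\lambda = \mu$.
  For any other $\lambda$, consider the row-valued data
  \begin{equation*}
    \lambda_0 \mapsto (0,0), \qquad \mu \mapsto (r,0), \qquad \lambda \mapsto (j(\lambda),t).
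  \end{equation*}
  Again every entry of the Pick matrix equals $1$. For the entries involving $\lambda_0$, this is the normalization. For the other
  two diagonal entries, it is \eqref{E:r} and \eqref{E:t}. The remaining entries are $(1 - r j(\lambda)) K(\lambda,\mu)$ and its
  conjugate, which equal $1$ by Lemma \ref{L:powers}\,(a).
  The data are therefore interpolated by a contractive row $(f,g)$. Lemma \ref{L:powers}\,(b) applies to $f$, so Lemma \ref{L:row}
  gives $t = g(\lambda) = 0$.

  Thus equality holds in \eqref{E:bessel}, which means that every $K_\lambda$ lies in the closed span of the powers of $j$.
  The kernel functions span a dense subspace, so $(j^n)_{n \ge 0}$ is an orthonormal basis of $\cH$.
  Since norm convergence implies pointwise convergence, the unitary $H^2 \to \cH$ which sends $z^n$ to $j^n$ is given by
  $F \mapsto F \circ j$. Its injectivity says that $A = j(X)$ is a set of uniqueness. By Parseval's identity,
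  \begin{equation*}
    K(x,y) = \sum_{n=0}^\infty j(x)^n \overline{j(y)}^{\,n} = \frac{1}{1 - j(x) \overline{j(y)}} \quad (x,y \in X).
  \end{equation*}
  In particular, $j(x) = j(y)$ implies $K_x = K_y$, so $j$ is injective by irreducibility.

  Finally, in terms of the original kernel, Lemma \ref{L:powers}\,(a) states that
  \begin{equation*}
    j(x) = \frac{1}{r} \Big( 1 - \frac{K(x,\lambda_0) K(\lambda_0,\mu)}{K(\lambda_0,\lambda_0) K(x,\mu)} \Big) \quad (x \in X).
  \end{equation*}
  So $j$ inherits continuity or holomorphy from $K(\cdot,\lambda_0)$ and $K(\cdot,\mu)$.
\end{proof}

\begin{rem}
  (a)
  The three rows used above are the Agler-McCarthy embedding of the set $\{\lambda_0,\mu,\lambda\}$, which for so small a set can be
  written down by hand. Row-valued data with a Pick matrix of rank one are also the main device in Knese's proof \cite{Knese20}
  of necessity in the McCullough-Quiggin theorem.

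  (b)
  The Drury-Arveson space in two variables shows why higher powers of $f$ are needed in Lemma \ref{L:row}.
  There, $(z_1,z_2)$ is a contractive row with $\|z_1^n\| = 1$ and $\|z_1^n z_2\|^2 = 1/(n+1)$
  (see \cite[Lemma 3.8]{Arveson98}). Our bound on $\|f^n g\|$ is the known comparison with this model,
  in the special case of one monomial. For $(f,g) = (z_1,z_2)$, inequality \eqref{E:key} would read
  \begin{equation*}
    4 \le 2 + \frac{4}{n+1}.
  \end{equation*}
  This is an equality for $n = 1$, and it fails for every $n \ge 2$.
\end{rem}

\end{document}
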